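\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\fs}{\dim^{\theta}_{\mathrm{F}}}
\newcommand{\ft}{\dim^{2/3}_{\mathrm{F}}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rel}{Rel}

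\title[A sharp threshold for exceptional projections]{A sharp Fourier analytic threshold\\ for exceptional orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Outside a zero-dimensional set of directions, the projections of a planar Borel set retain at least half of its dimension. We study the optimal form of this statement for sets whose Fourier spectrum at $\theta$ is at least $s$. For $\theta\in[2/3,1]$ we show that the exact threshold is the larger of $s-\theta$ and $s/3+\min\{1/3,s/(6\theta)\}$, capped at $1$. In particular, when $\theta=2/3$ and $s\leq 4/3$ the constant $1/2$ is replaced by $7/12$. Our estimates improve the exceptional set bound of Fraser and de Orellana, in a range of parameters, for every $\theta<1$ and in every dimension and codimension. When $1/\theta$ is an integer we also obtain the sharp constant $1/2$ for the Fourier spectrum of the projections. The extremal sets are built from the lines contained in an intersection of random quadrics.
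\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Marstrand's theorem \cite{Mar54} determines the dimension of almost every orthogonal projection of a Borel set $X\subseteq\R^2$, but leaves open how often a projection can have dimension below a given value $u$. Bourgain \cite{Bou10} and Oberlin \cite{Obe12} showed that these exceptional directions form a zero-dimensional set when $u\leq\hd X/2$, and Ren and Wang \cite{RW23} found the optimal bound for all $u$. The known extremal sets resemble grids. Their Fourier transforms are very far from decaying, so one expects better estimates for sets with some Fourier decay.

Fraser and de Orellana \cite{FdO24} made this precise using the Fourier spectrum $\fs X$, which measures decay in $L^{2/\theta}$. If $\fs X\geq s$, their main theorem bounds the dimension of the exceptional set by $\max\{0,1+(u-s)/\theta\}$. They point out that this is not sharp in general, and raise the problem of finding versions of the sharp bounds for the Fourier spectrum. Together, the results mentioned so far give a zero-dimensional exceptional set for $u\leq\max\{s/2,s-\theta\}$. Thus, when $s\leq2\theta$, the decay hypothesis gives no more than the hypothesis $\hd X\geq s$.

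We show that the exceptional set remains zero-dimensional for all $u$ up to
\begin{equation}\label{eq:u}
u_\theta(s)=\frac s3+\min\Big\{\frac13,\ \frac s4,\ \frac{s}{6\theta}\Big\},
\end{equation}
which exceeds $s/2$ whenever $\theta<1$ and $s<2$. Our main result, Theorem~\ref{thm:main}, gives the corresponding estimate for projections of every rank in $\R^d$. It also shows that, for $\theta>2/3$ and $s<2\theta$, the exceptional set stays small just beyond $u_\theta(s)$. In Section~\ref{sec:examples} we construct matching examples. They show that $\min\{1,\max\{s-\theta,u_\theta(s)\}\}$ is the \emph{exact} threshold for all $s$ when $\theta\geq2/3$, and for all $\theta$ when $s\geq\min\{4/3,4\theta,(1+3\theta)/2\}$; see Corollary~\ref{cor:sharp}. For instance, suppose $\ft X=\hd X=1$ and $u=7/12$. The bound of \cite{FdO24} at $\theta=2/3$ is $3/8$ and that of \cite{RW23} is $1/6$. The true value is $0$, and it need not be $0$ for any larger $u$.

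The theorem of \cite{FdO24} also controls the Fourier spectrum of the projections. We improve this form of it in the plane when $1/\theta\in\N$, again with the optimal threshold (Theorem~\ref{thm:spectrum}). We do not determine the threshold when $\theta<2/3$ and $s$ is small, nor the optimal bound above the threshold. Section~\ref{sec:threshold} records what we can prove about the former.

The proof plays two directions against three. If three projections of a large set are small, then one of them has large Fourier coefficients. If two projections have large Fourier coefficients, then so does the original measure. The first step uses the trilinear identity familiar from Roth's theorem, and comparing a few projections in this way is in the spirit of Katz and Tao \cite{KT99}. The second step is a Fourier analytic version of the classical observation that a set lies in the product of two of its projections. It is complicated by the fact that restricting a measure can greatly increase the $L^3$ norm of its Fourier transform \cite{GR04}. We therefore work with majorants of the projected measures, which we obtain from a separation argument of the kind surveyed in \cite{Gow10}.

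\subsection{Notation}
The expression $A\lesssim B$ means that $A\leq CB$ for a constant $C$ independent of the scale and of the directions under consideration. We write $\M(X)$ for the Borel probability measures with compact support contained in $X$. For $V$ in the Grassmannian $G(d,k)$, the orthogonal projection onto $V$ is $P_V$, and $\mu_V$ is the image of $\mu$ under $P_V$. In the plane we use unit vectors $e\in S^1$ in place of lines, and $\mu_e$ is the image of $\mu$ under $x\mapsto e\cdot x$. Balls are closed, $|A|$ is Lebesgue measure, $\mathcal H^t_\infty$ is Hausdorff content, $p'$ is the exponent conjugate to $p$, and $\hd\varnothing=0$. Up to the end of Section~\ref{sec:hausdorff}, $j$ is a large integer and $R=2^j$.

\section{Preliminaries}

\subsection{Hausdorff dimension and orthogonal projections}
The Hausdorff dimension of a measure is $\hd\mu=\inf\{\hd A:\mu(A)>0\}$. It equals the essential infimum of the lower local dimension of $\mu$. For a Borel set $X\subseteq\R^d$ and $1\leq k<d$, put
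\[
E_u(X)=\{V\in G(d,k):\hd P_V(X)<u\}.
\]
For $u\leq\min\{k,\hd X\}$, the classical bounds on $\hd E_u(X)$ are $k(d-k-1)+u$, due to Kaufman and Mattila (see \cite{Mat95}), and $k(d-k)+u-\hd X$, due to Falconer and to Peres and Schlag \cite{PS00}. In the plane, Ren and Wang \cite[Theorem~1.2]{RW23} proved that
\[
\hd E_u(X)\leq\max\{0,2u-\hd X\}.
\]
This is sharp, by examples going back to \cite{KM75}. Cholak et al.\ \cite{CCL26} deduced the sharp bounds for $k=1$ and $k=d-1$. In both cases, for sets of dimension at most $2$, the estimate $\hd E_u(X)\leq k(d-k-1)$ holds in general precisely when $u\leq\hd X/2$.

In Section~\ref{sec:beyond}, and only there, we need the discretised theorem of Ren and Wang. A non-empty finite $\delta$-separated set $P$ is a \emph{$(\delta,t,C)$-set} if $\#(P\cap B(x,r))\leq Cr^t\#P$ for all $x$ and all $r\geq\delta$. By the discrete Frostman lemma \cite[Proposition~A.1]{FO14}, a subset $A$ of the unit ball with $\mathcal H^t_\infty(A)\geq\kappa$ contains a $(\delta,t,O(1/\kappa))$-set. A \emph{dyadic $\delta$-tube} is the union of the lines $y=ax+b$ with $(a,b)$ in a dyadic $\delta$-square in $[-1,1]\times\R$.

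\begin{thm}[{\cite[Theorem~4.1]{RW23}}]\label{thm:RW}
Let $\tau\in(0,1]$, $t\in(0,2]$ and $\gamma<\min\{t,(t+\tau)/2,1\}$. There is $\eps>0$ such that the following holds for all small dyadic $\delta$. Let $P$ be a $(\delta,t,\delta^{-\eps})$-set in a unit square. For each $x\in P$, let $\mathcal T(x)$ be a family of dyadic $\delta$-tubes through $x$, of cardinality comparable to $M$, whose slopes form a $(\delta,\tau,\delta^{-\eps})$-set. Then $\#\bigcup_{x\in P}\mathcal T(x)\geq\delta^{-\gamma}M$.
\end{thm}

\subsection{Fourier spectrum}
Let $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$ and $\theta\in(0,1]$. The \emph{Fourier spectrum}, introduced by Fraser \cite{Fra24}, is defined for $\mu\in\M(\R^d)$ and Borel $X\subseteq\R^d$ by
\[
\fs\mu=\sup\Big\{s>0:\int_{\R^d}|\widehat\mu(\xi)|^{2/\theta}|\xi|^{s/\theta-d}\,d\xi<\infty\Big\},
\qquad
\fs X=\sup_{\mu\in\M(X)}\min\{d,\fs\mu\},
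\]
where $\sup\varnothing=0$. The function $\fs\mu$ is non-decreasing in $\theta$ by \cite[Theorem~1.1]{Fra24}, and $\fs\mu/\theta$ is non-increasing because $|\widehat\mu|\leq1$. Hence
\begin{equation}\label{eq:compare}
\hd\mu\geq\min\{d,\fs\mu\}
\qquad\text{and}\qquad
\ft\mu\geq\min\Big\{1,\frac2{3\theta}\Big\}\fs\mu.
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:ball}
\int_{B(0,2R)}|\widehat\mu|^{2/\theta}\lesssim R^{d-S}
\qquad\text{whenever } S<\min\{d,\fs\mu/\theta\}.
\end{equation}

The main theorem of Fraser and de Orellana \cite[Theorem~5.1]{FdO24} states that, for $u\geq0$,
\begin{equation}\label{eq:FdO}
\hd\{V\in G(d,k):\fs\mu_V<u\}\leq\max\Big\{0,\ k(d-k)+\frac{u-\fs\mu}{\theta}\Big\}.
\end{equation}
For $u\leq k$ the same holds for sets, and therefore for $E_u(X)$ \cite[Corollary~6.1]{FdO24}. A finite field version appears in \cite{FR25}. We also use two further results from \cite[Theorem~4.1 and Proposition~4.2]{FdO24}: $\fs\mu_V\geq\fs\mu$ for almost every $V\in G(d,k)$, and
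\begin{equation}\label{eq:all}
\fs P_V(X)\geq\min\{k,\fs X-(d-k)\theta\}\qquad\text{for every }V\in G(d,k).
\end{equation}

\subsection{A criterion for zero-dimensional sets of directions}
Call a family of directions \emph{$\rho$-transversal} if $|\det(e,e')|\geq\rho$ for any two of its members.

\begin{lma}\label{lma:count}
Let $\mu\in\M(\R^2)$, $m\in\{2,3\}$ and $\gamma>0$. Suppose that for each large $j$ we are given a set $E_j\subseteq S^1$ and Borel functions $h_e:\R^2\to[0,1]$, $e\in E_j$, such that
\[
\int h_e\,d\mu\geq j^{-5}
\qquad\text{and}\qquad
\int h_{e_1}\cdots h_{e_m}\,d\mu\leq j^{-20}
\]
for all $e\in E_j$ and all $R^{-\gamma}$-transversal $e_1,\dots,e_m\in E_j$. Then $\hd(\limsup_jE_j)=0$.
\end{lma}
\begin{proof}
If $e_1,\dots,e_M\in E_j$ are $R^{-\gamma}$-transversal, then Jensen's inequality gives
\[
(Mj^{-5})^m\leq\int\Big(\sum_ih_{e_i}\Big)^m d\mu\leq3M^{m-1}+M^mj^{-20},
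\]
so $M\leq6j^{15}$. Taking a maximal such family, we cover $E_j$ by $O(j^{15})$ arcs of length $O(2^{-\gamma j})$. The claim follows since $\sum_jj^{15}2^{-\gamma\tau j}<\infty$ for every $\tau>0$.
\end{proof}

\section{Majorants and exceptional sets for the Fourier spectrum}

Fix $\mu\in\M(\R^2)$. Given $2\leq p<\infty$ and $a\in\R$, we say that $e\in S^1$ is \emph{$(p,a)$-good at scale $j$} if there are a Borel set $Y\subseteq\R$ and a Schwartz function $w\geq0$ such that $\mu_e(\R\setminus Y)\leq j^{-3}$, $\|\widehat w\|_p^p\leq R^{1-a}$, and
\begin{equation}\label{eq:good}
w(z)\geq R\,\mu_e\big(B(y,2/R)\big)\qquad\text{whenever }y\in Y\text{ and }|z-y|\leq1/R.
\end{equation}
Let $\B(p,a)$ be the set of directions which fail to be $(p,a)$-good at infinitely many scales.

Fix also an even Schwartz function $\phi\geq0$, positive on $[-3,3]$, with $\int\phi=1$ and $\spt\widehat\phi\subseteq[-1,1]$. Put $\phi_R(z)=R\phi(Rz)$. Then
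\begin{equation}\label{eq:smooth}
\phi_R*\mu_e(z)\gtrsim R\,\mu_e\big(B(y,2/R)\big)\qquad\text{whenever }|z-y|\leq1/R.
\end{equation}
A direction which is not good is detected by a \emph{non-negative} test function.

\begin{lma}\label{lma:dual}
Let $a<b$ and let $j$ be large in terms of $p,a,b$. If $e$ is not $(p,a)$-good at scale $j$, then there is a continuous function $g_e\geq0$ on $\R$ with
\[
\spt\widehat{g_e}\subseteq[-R,R],\qquad
\|\widehat{g_e}\|_{p'}\leq R^{(b-1)/p},\qquad
\int\min\{g_e,1\}\,d\mu_e\geq j^{-5}.
\]
\end{lma}
\begin{proof}
Let $F=\phi_R*\mu_e$ and $A=R^{(1-b)/p}$. Let $\mathcal K$ be the set of Schwartz functions $v\geq0$ with $\int(F-v)_+\leq j^{-4}$. It is convex and contains $F$.

We claim that $\|\widehat v\|_p\geq A$ for all $v\in\mathcal K$. Given $v\in\mathcal K$, let $Z=\{v<F/2\}$, so that $\int_ZF\leq2j^{-4}$. Let $Y=\{y:|Z\cap B(y,1/R)|\leq1/R\}$. By Markov's inequality, Fubini's theorem and \eqref{eq:smooth},
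\[
\mu_e(\R\setminus Y)\leq R\int_Z\mu_e\big(B(z,1/R)\big)\,dz\lesssim\int_ZF\lesssim j^{-4}.
\]
If $y\in Y$ and $|z-y|\leq1/R$, then \eqref{eq:smooth} also gives
\[
\phi_R*v(z)\gtrsim R\int_{B(y,1/R)\setminus Z}F\gtrsim R\,\mu_e\big(B(y,2/R)\big).
\]
So \eqref{eq:good} holds for $w=C\phi_R*v$, with $C$ an absolute constant. If $\|\widehat v\|_p<A$, then $\|\widehat w\|_p^p\leq C^pR^{1-b}\leq R^{1-a}$ and $e$ is good. This proves the claim.

Give the real Schwartz functions the norm $v\mapsto\|\widehat v\|_p$. By the Hahn--Banach theorem, some linear functional of norm at most $1/A$ is at least $1$ on $\mathcal K$. By $L^p$ duality and the Hausdorff--Young inequality, it has the form $v\mapsto\int fv$ for a real $f\in L^p$ with $\|\widehat f\|_{p'}\leq1/A$. Since $\mathcal K$ is stable under adding non-negative Schwartz functions, $f\geq0$ almost everywhere.

The function $v_0=F\mathbf 1_{\{f<1/2\}}$ satisfies $\int fv_0\leq1/2$. If $\int_{\{f\geq1/2\}}F<j^{-4}$, then approximating $v_0$ in $L^1\cap L^{p'}$ by non-negative Schwartz functions gives $v\in\mathcal K$ with $\int fv<1$, which is impossible. Hence $\int\min\{f,1\}F\geq j^{-4}/2$. Now take $g_e=\phi_R*f$, and note that $\min\{g_e,1\}\geq\phi_R*\min\{f,1\}$.
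\end{proof}

\begin{prop}\label{prop:two}
Let $\theta\in(0,1]$ and $a<\min\{1,\fs\mu/(2\theta)\}$. Then $\hd\B(2/\theta,a)=0$.
\end{prop}
\begin{proof}
Put $p=2/\theta$. Choose $b>a$, $\gamma>0$ and $S$ with $2b+\gamma<S<\min\{2,\fs\mu/\theta\}$. Let $E_j$ consist of the directions which are not $(p,a)$-good at scale $j$. For $e\in E_j$, let $h_e(x)=\min\{g_e(e\cdot x),1\}$, with $g_e$ from Lemma~\ref{lma:dual}. Non-negativity and Fourier inversion give
\begin{equation}\label{eq:bilinear}
\int h_eh_{e'}\,d\mu\leq\int g_e(e\cdot x)g_{e'}(e'\cdot x)\,d\mu(x)
\leq\iint_{[-R,R]^2}|\widehat{g_e}(t)|\,|\widehat{g_{e'}}(t')|\,|\widehat\mu(te+t'e')|\,dt\,dt'.
\end{equation}
If $|\det(e,e')|\geq R^{-\gamma}$, then by H\"older's inequality, a change of variables and \eqref{eq:ball}, the right-hand side is
\[
\lesssim R^{2(b-1)/p}\big(R^\gamma R^{2-S}\big)^{1/p}=R^{(2b+\gamma-S)/p}.
\]
The exponent is negative, so Lemma~\ref{lma:count} applies.
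\end{proof}

When $p$ is an even integer, Fourier norms decrease on passing from a majorant to the function it majorises. This gives a Bourgain--Oberlin theorem for the Fourier spectrum. It improves the version of \eqref{eq:FdO} for planar sets whenever $0<\fs X<2\theta$, and it is sharp in that range by Theorem~\ref{thm:examples}(ii).

\begin{thm}\label{thm:spectrum}
Let $X\subseteq\R^2$ be a Borel set and $\theta=1/n$ with $n\in\N$. Then
\[
\hd\big\{V\in G(2,1):\fs P_V(X)<\tfrac12\fs X\big\}=0.
\]
\end{thm}
\begin{proof}
By \eqref{eq:all} we may assume that $0<\fs X\leq2\theta$. Let $0<a<\fs X/(2\theta)$ and choose $\mu\in\M(X)$ with $\fs\mu>2\theta a$. By Proposition~\ref{prop:two} and countable stability, it suffices to show that $\spt\mu_e$ has Fourier spectrum at least $\theta a$ at $\theta$ whenever $e\notin\B(2n,a)$.

Let $Y_j,w_j$ witness that $e$ is good at scale $j$, for $j\geq j_0\geq2$. The restriction $\sigma$ of $\mu_e$ to $\bigcap_{j\geq j_0}Y_j$ is non-zero. By \eqref{eq:good}, the function $F_j(z)=R\sigma(B(z,1/R))$ satisfies $0\leq F_j\leq w_j$. Since $|\widehat{F_j}|\gtrsim|\widehat\sigma|$ on $[-R/4,R/4]$, Plancherel's theorem gives
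\[
\int_{-R/4}^{R/4}|\widehat\sigma|^{2n}\lesssim\|F_j^{*n}\|_2^2\leq\|w_j^{*n}\|_2^2=\|\widehat{w_j}\|_{2n}^{2n}\leq R^{1-a}.
\]
Summing over dyadic scales shows that the normalisation of $\sigma$ has Fourier spectrum at least $\theta a$ at $\theta$.
\end{proof}

\section{Exceptional set estimates for the Hausdorff dimension}\label{sec:hausdorff}

\subsection{Estimates in the plane}
For the Hausdorff dimension we can use the majorants directly, so the parity of $p$ plays no role.

\begin{prop}\label{prop:three}
Let $\mu\in\M(\R^2)$ and $3u<\hd\mu+a$. Then
\[
\hd\{e\in S^1\setminus\B(3,a):\hd\mu_e<u\}=0.
\]
\end{prop}
\begin{proof}
Choose $t<\hd\mu$ and $\gamma>0$ with $3u+\gamma<t+a$. Define
\[
K_n=\{x:\mu(B(x,r))\leq r^t\text{ for all }r\leq1/n\},
\qquad
H_{e,j}=\{y:\mu_e(B(y,2/R))\geq R^{-u}\}.
\]
The union of the sets $K_n$ has full measure. Let $E_j^n$ be the set of directions $e$ which are $(3,a)$-good at scale $j$ and satisfy $\mu\{x\in K_n:e\cdot x\in H_{e,j}\}\geq j^{-2}$. If $\hd\mu_e<u$, then $\mu_e(\limsup_jH_{e,j})>0$. If also $e\notin\B(3,a)$, the Borel--Cantelli lemma shows that $e\in\limsup_jE_j^n$ for some $n$. It therefore suffices to apply Lemma~\ref{lma:count} to the sets $E_j^n$, with $n$ fixed.

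For $e\in E^n_j$, let $Y_e,w_e$ witness that $e$ is good. Let $h_e$ be the indicator function of
\[
A_e=\{x\in K_n:e\cdot x\in H_{e,j}\cap Y_e\}.
\]
Then $\mu(A_e)\geq j^{-2}-j^{-3}$. Let $e_1,e_2,e_3\in E_j^n$ be $R^{-\gamma}$-transversal, and put $c_1=\det(e_2,e_3)$, $c_2=\det(e_3,e_1)$, $c_3=\det(e_1,e_2)$, so that $\sum_ic_ie_i=0$. Apply Fourier inversion to $w_{e_3}$ and use $(e_1\cdot x,e_2\cdot x)$ as coordinates. Together with H\"older's inequality, this gives
\begin{equation}\label{eq:trilinear}
\int_{\R^2}\prod_{i=1}^3w_{e_i}(e_i\cdot x)\,dx
=\int_\R\prod_{i=1}^3\widehat{w_{e_i}}(c_i\xi)\,d\xi
\leq\prod_{i=1}^3|c_i|^{-1/3}\|\widehat{w_{e_i}}\|_3\leq R^{\gamma+1-a}.
\end{equation}
By \eqref{eq:good}, the first integrand is at least $R^{3(1-u)}$ on the $1/R$-neighbourhood of $A=A_{e_1}\cap A_{e_2}\cap A_{e_3}$. Hence a maximal $2/R$-separated subset of $A$ has $\lesssim R^{3u-a+\gamma}$ points. Since $A\subseteq K_n$, we get $\mu(A)\lesssim R^{3u-a+\gamma-t}$, and the exponent is negative.
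\end{proof}

\begin{thm}\label{thm:measures}
Let $\mu\in\M(\R^2)$. For all $e\in S^1$ outside a set of Hausdorff dimension zero,
\begin{equation}\label{eq:measures}
\hd\mu_e\geq\frac{\hd\mu}{3}+\min\Big\{\frac13,\ \frac{\ft\mu}{4}\Big\}.
\end{equation}
Moreover, for all $u\leq(1+\hd\mu)/3$,
\begin{equation}\label{eq:second}
\hd\{e\in S^1:\hd\mu_e<u\}\leq\max\big\{0,\ 1+3u-\hd\mu-\tfrac32\ft\mu\big\}.
\end{equation}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:two}, $\hd\B(3,a)=0$ for every $a<\min\{1,\frac34\ft\mu\}$. Now \eqref{eq:measures} follows from Proposition~\ref{prop:three} and countable stability.

For \eqref{eq:second}, let $b=3u-\hd\mu\leq1$. If $\ft\mu_e\geq2b/3$, then $e\notin\B(3,a)$ for all $a<b$. Indeed, by \eqref{eq:smooth} and \eqref{eq:ball} we may take $Y=\R$ and $w=C\phi_R*\mu_e$. Proposition~\ref{prop:three} shows that only a zero-dimensional set of these directions have $\hd\mu_e<u$. The dimension of the set of remaining directions is bounded as required by \eqref{eq:FdO}.
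\end{proof}

The estimate \eqref{eq:second} can give new information above the threshold. If $\ft\mu=\hd\mu=6/5$ and $u=11/15$, it gives $1/5$. The Ren--Wang bound is $4/15$, and \eqref{eq:FdO} at $\theta=2/3$ gives $3/10$.

\subsection{Just beyond the threshold}\label{sec:beyond}
Bourgain \cite{Bou10} proved that the dimension of the exceptional set tends to $0$ as $u$ decreases to $\hd X/2$. The next proposition will give the same behaviour at our threshold.

\begin{prop}\label{prop:beyond}
Let $\theta\in(2/3,1]$, $S\in(0,2)$ and $\tau\in(0,1)$. There is $\beta>0$ such that $\hd\B(3,S/2+\beta)\leq\tau$ for every $\mu\in\M(\R^2)$ with $\fs\mu>\theta(S-\beta)$.
\end{prop}
\begin{proof}
Fix $t\in(0,S)$ and $\gamma$ with $S/2<\gamma<\min\{t,(t+\tau)/2,1\}$. Let $\beta\in(0,S-t)$ be small, and set
\[
p=2/\theta<3,\qquad b=S/2+2\beta,\qquad\kappa=R^{-7\beta/(3-p)},\qquad L=R^{1-b-\beta}.
\]
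Let $\Omega=\{\xi:|\widehat\mu(\xi)|\geq\kappa\}$. Call $e$ \emph{rich at scale $j$} if some segment of length $2R$ parallel to $e$ meets $\Omega$ in a set of length at least $L$.

\smallskip
\textbf{Directions which are not rich:} Suppose that neither of $e,e'$ is rich or $(3,S/2+\beta)$-good at scale $j$, and that $|\det(e,e')|\geq R^{-\beta}$. Take $g_e,g_{e'}$ from Lemma~\ref{lma:dual}, with exponent $3$, and consider the double integral in \eqref{eq:bilinear}. Off $\Omega$ we have $|\widehat\mu|^3\leq\kappa^{3-p}|\widehat\mu|^p$. By \eqref{eq:ball}, this part contributes
\[
\lesssim R^{2(b-1)/3}\big(R^\beta\kappa^{3-p}R^{2-S+\beta}\big)^{1/3}=R^{-\beta/3}.
\]
The kernel $(y,y')\mapsto\mathbf 1_\Omega(ye+y'e')$ on $[-R,R]^2$ has integral at most $L$ in each variable. The corresponding operator has norm at most $L$ on $L^2$ and at most $1$ from $L^1$ to $L^\infty$. By interpolation its norm from $L^{3/2}$ to $L^3$ is at most $L^{2/3}$. So $\Omega$ contributes at most $R^{2(b-1)/3}L^{2/3}=R^{-2\beta/3}$. By Lemma~\ref{lma:count}, the directions which are neither rich nor good at infinitely many scales form a zero-dimensional set.

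\smallskip
\textbf{Rich directions:} We show that for large $j$ the set of rich directions has $\mathcal H^\tau_\infty$-content less than $\kappa$. Since $\kappa$ is summable in $j$, this will finish the proof.

Let $\nu$ be the image of $\mu\times\mu$ under $(x,x')\mapsto x-x'$. Then $\widehat\nu=|\widehat\mu|^2$, and the $t$-energy $I_t(\nu)$ is finite because $|\widehat\mu|^4\leq|\widehat\mu|^p$. If $e$ is rich, choose $\xi_0$ and $\Lambda\subseteq[-R,R]$ with $|\Lambda|\geq L$ and $\xi_0+\Lambda e\subseteq\Omega$. The function $f=\widehat{\mathbf 1_\Lambda}/|\Lambda|$ satisfies $|f|\leq1$, $|f'|\leq2\pi R$, $\|f\|_2^2\leq1/L$ and
\[
\int|f|\,d\nu_e\geq\Big|\int f(e\cdot x)e^{-2\pi i\xi_0\cdot x}\,d\nu(x)\Big|
=\frac1{|\Lambda|}\int_\Lambda|\widehat\mu(\xi_0+ye)|^2\,dy\geq\kappa^2.
\]
Thus $Z_e=\{|f|\geq\kappa^2/2\}$ has $\nu_e(Z_e)\geq\kappa^2/2$. Around each point of $Z_e$ there is an interval of length $\gtrsim\kappa^2/R$ on which $|f|\geq\kappa^2/4$. Hence $Z_e$ is covered by $\lesssim\kappa^{-6}R/L$ intervals of length $\delta=1/R$.

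Suppose that the rich directions have content at least $\kappa$. Then they contain a $(\delta,\tau,O(\kappa^{-1}))$-set $\Theta$ lying in a short arc, which we may assume to be centred at $(0,1)$. Let $M=\lceil\kappa^2\#\Theta/4\rceil$. Let $A$ be the set of $x$ such that $e\cdot x\in Z_e$ for at least $M$ directions $e\in\Theta$. Averaging over $\Theta$ gives $\nu(A)\geq\kappa^2/4$, so $\nu(A\cap Q)\gtrsim\kappa^2$ for some unit square $Q$. The Cauchy--Schwarz inequality, applied to a disjoint cover, gives
\[
\mathcal H^t_\infty(A\cap Q)\geq\nu(A\cap Q)^2/I_t(\nu)\gtrsim\kappa^4.
\]
So $A\cap Q$ contains a $(\delta,t,O(\kappa^{-4}))$-set $P$.

For each $x\in P$, select $M$ directions $e\in\Theta$ with $e\cdot x\in Z_e$. They form a $(\delta,\tau,O(\kappa^{-3}))$-set. Let $\mathcal T(x)$ consist of the dyadic $\delta$-tubes corresponding to the lines through $x$ perpendicular to these directions. Counting one direction at a time,
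\[
\#\bigcup_{x\in P}\mathcal T(x)\lesssim\#\Theta\cdot\kappa^{-6}R/L\lesssim\kappa^{-8}R^{S/2+3\beta}M.
\]
Since $\gamma>S/2$, this contradicts Theorem~\ref{thm:RW} when $\beta$ is small in terms of $\theta,S,\tau$ and $j$ is large.
\end{proof}

\subsection{Higher dimensions}
Planar estimates lift to every Grassmannian. For $k=1$ the argument is the slicing argument used in \cite{CCL26}.

\begin{lma}\label{lma:lift}
Let $d\geq3$, $\mu\in\M(\R^d)$, $u>0$ and $\tau\in[0,1)$. Write $D_k=\{V\in G(d,k):\hd\mu_V<u\}$. If $\hd\{L\in D_1:L\subseteq W\}\leq\tau$ for almost every $W\in G(d,2)$, then $\hd D_k\leq k(d-k-1)+\tau$ for all $1\leq k<d$.
\end{lma}
\begin{proof}
The sets $D_k$ are Borel, because the lower local dimension of $\mu_V$ at $P_V(x)$ is a Borel function of $(V,x)$. We work in affine charts $\R^{d-1}$ of $G(d,1)$, in which elements of $G(d,k)$ become affine $(k-1)$-planes.

By the slicing theorem \cite[Theorem~10.10]{Mat95}, a Borel subset of $\R^{d-1}$ of dimension greater than $d-2+\tau$ meets a non-null family of lines in sets of dimension greater than $\tau$. Hence $\hd D_1\leq d-2+\tau$.

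Let $k\geq2$. Every line contained in an element of $D_k$ belongs to $D_1$. Oberlin \cite[Section~4(iii) of the arXiv version]{Obe14} proved that the union of a compact $\alpha$-dimensional family of affine $m$-planes in $\R^n$ has dimension at least $\min\{n,\alpha+2m-m(n-m)\}$. Applying this to compact subsets of $D_k$, with $m=k-1$ and $n=d-1$, we get
\[
\hd D_1\geq\min\{d-1,\ d-2+\hd D_k-k(d-k-1)\}
\]
if $D_k\neq\varnothing$. Since $\tau<1$, the claim follows.
\end{proof}

We can now prove the main result. Recall $u_\theta(s)$ from \eqref{eq:u}. For comparison, \eqref{eq:FdO} gives the conclusion of part (i) only for $u\leq s-k\theta$.

\begin{thm}\label{thm:main}
Let $1\leq k<d$, $\theta\in(0,1]$ and $s\in(0,2]$. Let $X\subseteq\R^d$ be a Borel set with $\fs X\geq s$.
\begin{enumerate}
\item[(i)] For all $u\leq u_\theta(s)$,
\[
\hd\{V\in G(d,k):\hd P_V(X)<u\}\leq k(d-k-1).
\]
\item[(ii)] If $\theta>2/3$ and $s<2\theta$, then for every $\tau\in(0,1)$ there is $\eps=\eps(\theta,s,\tau)>0$ such that
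\[
\hd\{V\in G(d,k):\hd P_V(X)<u_\theta(s)+\eps\}\leq k(d-k-1)+\tau.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Let $0<s'<s$ and choose $\mu\in\M(X)$ with $\fs\mu>s'$. For almost every $W\in G(d,2)$ we have $\fs\mu_W>s'$, and so $\hd\mu_W>s'$. When $d=2$, we just take $W=\R^2$.

By \eqref{eq:compare} and \eqref{eq:measures}, $\hd\mu_L\geq u_\theta(s')$ for all lines $L\subseteq W$ outside a zero-dimensional set. Since $\hd P_V(X)\geq\hd\mu_V$, Lemma~\ref{lma:lift} gives (i) for $u=u_\theta(s')$. Now let $s'\to s$ along a sequence.

For (ii), take $\beta$ from Proposition~\ref{prop:beyond} with $S=s/\theta$, and choose $s'>s-\beta/2$. Here $3u_\theta(s)=s+S/2$. With $\eps=\beta/6$ we therefore have $3(u_\theta(s)+\eps)<\hd\mu_W+S/2+\beta$. Propositions~\ref{prop:three} and~\ref{prop:beyond}, applied to $\mu_W$, show that $\hd\mu_L\geq u_\theta(s)+\eps$ for all $L\subseteq W$ outside a set of dimension at most $\tau$. Lemma~\ref{lma:lift} completes the proof.
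\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Examples over finite fields}
Let $\ell$ be an odd prime, $\F=\Z/\ell\Z$ and $\chi(t)=e^{2\pi it/\ell}$. We regard the space $\F^{n\times2}$ of $n\times2$ matrices as a plane, with projections $z\mapsto zv$ for $v\in\F^2\setminus\{0\}$. For a function $G$ on this space, put $\widehat G(\xi)=\ell^{-2n}\sum_zG(z)\chi(-\tr(\xi^Tz))$.

\begin{lma}\label{lma:finite}
For each $p\geq2$ there is $C_p$ with the following property. Let $n\geq6$ and $0\leq c\leq n/2$ be integers, and let $(\alpha,\beta)$ be either $(2n-3c,n-c)$ or $(4c,3c)$. For all large primes $\ell$ there is $G:\F^{n\times2}\to[0,\infty)$ with $\widehat G(0)=1$ such that
\begin{align}
\sum_{\xi\neq0}|\widehat G(\xi)|^p&\leq\ell^{C_p}\big(\ell^{2n-p\alpha/2}+\ell^{n-p\beta/2}\big),\label{eq:flat}\\
\#\{zv:G(z)>0\}&\leq\ell^{\beta+3}\qquad\text{for all }v\in\F^2\setminus\{0\}.\label{eq:small}
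\end{align}
\end{lma}
\begin{proof}
Fix an even integer $m\geq p$. In each case we construct a random $G$ such that
\begin{equation}\label{eq:moment}
\E|\widehat G(\xi)|^m\leq\ell^{13m^2}\cdot
\begin{cases}\ell^{-m\alpha/2}&\text{if }\rank\xi=2,\\ \ell^{-m\beta/2}&\text{if }\rank\xi=1.\end{cases}
\end{equation}
There are at most $\ell^{n+2}$ matrices of rank one. So, by Jensen's and Markov's inequalities, \eqref{eq:moment} implies that \eqref{eq:flat} holds with probability at least $3/4$.

\smallskip
\textbf{Unions of subspaces:} Suppose $(\alpha,\beta)=(4c,3c)$ and let $M=\ell^{2c}$. Choose $z_i\in\F^{n\times2}$ and $T_i\in\F^{n\times c}$, for $1\leq i\leq M$, independently and uniformly. Let $G$ be the density, with respect to the uniform probability measure, of $z_i+T_iy$ for uniformly distributed $i$ and $y\in\F^{c\times2}$. Each projection of its support has at most $M\ell^c=\ell^\beta$ points, and
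\[
\widehat G(\xi)=\frac1M\sum_{i=1}^M\chi(-\tr(\xi^Tz_i))\mathbf 1_{\{\xi^TT_i=0\}}.
\]
For $\xi\neq0$ the summands are independent, have mean zero, and are non-zero with probability $\rho=\ell^{-c\rank\xi}\geq1/M$. Expanding the $m$th moment gives $\E|\widehat G(\xi)|^m\leq C_m(\rho/M)^{m/2}$, which implies \eqref{eq:moment}.

\smallskip
\textbf{Lines on quadrics:} Suppose $(\alpha,\beta)=(2n-3c,n-c)$, so that $\alpha\geq\beta$. For $z\in\F^{n\times2}$, let $\tilde z\in\F^{(n+2)\times2}$ be obtained by placing the $2\times2$ identity matrix above $z$. Let $Q_1,\dots,Q_c$ be independent uniformly random symmetric $(n+2)\times(n+2)$ matrices. Set
\[
G(z)=\ell^{3c}\,\mathbf 1_{\{\tilde z^TQ_1\tilde z=\dots=\tilde z^TQ_c\tilde z=0\}}.
\]
For a subspace $W$, let $\Sym W$ denote the symmetric matrices with column space contained in $W$. For $\mathbf z=(z_1,\dots,z_m)$, put
\[
\Rel(\mathbf z)=\Big\{h\in(\Sym\F^2)^m:\sum_{i=1}^m\tilde z_ih_i\tilde z_i^T=0\Big\}.
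\]
Expanding the indicator functions in characters and averaging over the quadrics gives
\begin{equation}\label{eq:correlation}
\E\prod_{i=1}^mG(z_i)=(\#\Rel(\mathbf z))^c.
\end{equation}

This identity holds for any number of factors. In particular, $\E G(z)=1$, and $\E G(z)G(z')$ equals $1$, $\ell^c$ or $\ell^{3c}$ according as $z-z'$ has rank $2$, $1$ or $0$. So $\widehat G(0)$ has mean $1$ and variance at most $\ell^{c+2-n}+\ell^{3c-2n}$, and $\widehat G(0)\geq1/2$ with probability at least $3/4$.

If $G(z)>0$, then $y=zv$ has the property that $(v,y)\in\F^{n+2}$ is a zero of all $c$ quadratic forms. For each $v\neq0$, the expected number of such $y$ is $\ell^{n-c}$. Summing over $v$, we see that \eqref{eq:small} holds with probability at least $3/4$. It remains to prove \eqref{eq:moment}, since we may then choose $G$ with all three properties and divide it by $\widehat G(0)$.

Fix $\xi\neq0$. Group the $c$-tuples in $\Rel(\mathbf z)$ according to their span $D$. By \eqref{eq:correlation},
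\begin{equation}\label{eq:sumD}
\E|\widehat G(\xi)|^m\leq\sum_D\ell^{c\dim D}|J(D)|,
\qquad
J(D)=\ell^{-2nm}\sum_{\mathbf z\,:\,D\subseteq\Rel(\mathbf z)}\chi\Big(\sum_{i=1}^m(-1)^i\tr(\xi^Tz_i)\Big),
\end{equation}
where $D$ runs over the at most $\ell^{9m^2}$ subspaces of $(\Sym\F^2)^m$. Fix $D$ with $J(D)\neq0$, and let $W_i\subseteq\F^2$ be spanned by the columns of $h_i$ for $h\in D$.

The condition $D\subseteq\Rel(\mathbf z)$ is unchanged if we add $yv^T$ to $z_i$, where $y\in\F^n$ and $v$ annihilates $W_i$. This multiplies $J(D)$ by $\chi(\pm y^T\xi v)$. So $\xi v=0$ for all such $v$, and therefore
\begin{equation}\label{eq:rank}
\dim W_i\geq\rank\xi\qquad\text{for every }i.
\end{equation}
Let $m_1$ and $m_2$ be the numbers of indices with $\dim W_i=1$ and $\dim W_i=2$, so that $m_1+m_2=m$.

There is $h\in D$ with $\rank h_i=\dim W_i$ for all $i$. Indeed, if $\dim W_i=1$, some entry of $h_i$ is a non-zero linear function on $D$. If $\dim W_i=2$, then $\det h_i$ is not identically zero on $D$, because the sum of two symmetric rank one matrices with different column spaces is invertible. The product of these $m$ polynomials has degree at most $2m<\ell$, so it does not vanish everywhere on $D$.

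Now take $\mathbf z$ with $D\subseteq\Rel(\mathbf z)$, and consider the linear map
\[
Z:\bigoplus_iW_i\to\F^{n+2},\qquad Z(w_1,\dots,w_m)=\sum_i\tilde z_iw_i.
\]
Choose $\mathbf z$ so that $\nu=\dim\ker Z$ is as small as possible. Put $\Pi_i=\tilde z_iW_i$, and let $\Pi$ be the sum of those $\Pi_i$ which are two-dimensional. Write $r_2=\dim\Pi$ and $r_1=\rank Z-r_2$, so that $\nu=2m_2+m_1-r_2-r_1$.

The matrices $h_i$ chosen above define a non-degenerate symmetric tensor $\mathbf h$ on $\bigoplus_iW_i$ with $Z\mathbf hZ^T=0$. Hence $\rank Z\leq\dim\ker Z$. The same argument applies to the one-dimensional $W_i$ alone, after passing to the quotient by $\Pi$. We obtain
\begin{equation}\label{eq:kernel}
\nu\geq m_2+m_1/2\qquad\text{and}\qquad r_1\leq m_1/2.
\end{equation}

Next, $\dim\sum_i\Sym\Pi_i\geq\frac32r_2+r_1$. To see this, add the spaces $\Pi_i$ one at a time, planes first, and use $\Sym U\cap\Sym U'=\Sym(U\cap U')$. A plane which increases the dimension of the span by $1$ or $2$ contributes at least $2$ or $3$ new dimensions, respectively. A line which increases it contributes $1$. Since $D$ lies in the kernel of the surjection $\bigoplus_i\Sym W_i\to\sum_i\Sym\Pi_i$, it follows from \eqref{eq:kernel} that
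\[
\dim D\leq3m_2+m_1-\tfrac32r_2-r_1=\tfrac32\nu-\tfrac12(m_1-r_1)\leq\tfrac32\nu-\tfrac14m_1.
\]

For uniformly random $\mathbf z$, the last $n$ rows of $Z$ are independent uniformly random linear forms. They all vanish on a given $\nu$-dimensional subspace with probability $\ell^{-n\nu}$. By the minimality of $\nu$, we get $|J(D)|\leq\ell^{4m^2-n\nu}$. Using \eqref{eq:kernel} once more,
\[
\ell^{c\dim D}|J(D)|\leq\ell^{4m^2-(n-3c/2)\nu-cm_1/4}\leq\ell^{4m^2-(\alpha m_2+\beta m_1)/2}.
\]
If $\rank\xi=2$, then $m_1=0$ by \eqref{eq:rank}. Since also $\alpha\geq\beta$, \eqref{eq:sumD} gives \eqref{eq:moment}.
\end{proof}

\subsection{Examples in the plane}
We transfer these examples to $\R^2$ by reading vectors as strings of digits, as Behrend \cite{Beh46} did with spheres. We then combine scales by an infinite product in the manner of Kaufman \cite{Kau81}. The exceptional directions are of the type used in \cite{KM75} and \cite[Lemma~3.1]{FdO24}. Define
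\begin{equation}\label{eq:v}
v_\theta(s)=\max\Big\{s-\theta,\ \frac s3+\min\Big\{\frac13,\ \frac{5s}{12},\ \frac s{6\theta}\Big\}\Big\}.
\end{equation}

\begin{thm}\label{thm:examples}
Let $\theta\in(0,1]$ and $s\in(0,2]$.
\begin{enumerate}
\item[(i)] If $v_\theta(s)<u\leq1$, there is a compact set $X\subseteq\R^2$ with $\fs X\geq s$ and
\[
\hd\{V\in G(2,1):\hd P_V(X)<u\}>0.
\]
\item[(ii)] If $s<2\theta$ and $u>s/2$, there is a compact set $X\subseteq\R^2$ with $\fs X\geq s$ and
\[
\hd\{V\in G(2,1):\fs P_V(X)<u\}>0.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Put $p=2/\theta$ and $S=s/\theta$. We first prove (i).

\smallskip
\textbf{Parameters:} For $x\in(0,2]$, let $y(x)=\min\{(1+x)/3,3x/4\}$, and note that $y(x)\geq x/2$. If $x$ is rational, then $(\alpha,\beta)=(nx,ny(x))$ is allowed in Lemma~\ref{lma:finite} for arbitrarily large $n$. We choose a rational $x$ and a number $N\in(0,1]$ as follows, writing $y=y(x)$.
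\begin{itemize}
\item If $s<2\theta$, then $v_\theta(s)=\frac S2y(2\theta)$. When $\theta<1$, choose $x\in(2\theta,2)$ and $N\in(S/2,1)$ with $Ny<u$. Then $y>\theta$. When $\theta=1$, take $x=2$ and $N\in(S/2,u)$, and use $G\equiv1$ below.
\item If $s\geq2\theta$, then $v_\theta(s)=\max\{s-\theta,y(s)\}$. Choose $x\in(s,2)$ with $s-\theta<y<u$, and let $N=1$.
\end{itemize}
The integer $n$ will be large and fixed, and $\ell\to\infty$. Let $G$ be given by Lemma~\ref{lma:finite}, and set $q=\ell^n$ and $R=q^{1/N}$.

\smallskip
\textbf{One scale:} Identify $\F$ with $\{0,\dots,\ell-1\}$ and define
\[
\iota(z)=\Big(\sum_{i=1}^nz_{i1}\ell^{-i},\ \sum_{i=1}^nz_{i2}\ell^{-i}\Big),
\qquad
\sigma=q^{-2}\sum_zG(z)\delta_{\iota(z)}.
\]
For $\zeta\in\Z^2$, Fourier inversion on $\F^{n\times2}$ gives $\widehat\sigma(\zeta)=\sum_\xi K(\zeta,\xi)\widehat G(\xi)$, where
\[
K(\zeta,\xi)=\prod_{i=1}^n\prod_{r=1}^2\Delta\Big(\frac{\xi_{ir}}\ell-\frac{\zeta_r}{\ell^i}\Big),
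\qquad
\Delta(t)=\frac1\ell\sum_{a=0}^{\ell-1}e^{2\pi\mathrm{i}at}.
\]
The sum of $|\Delta|$ over any coset of $\ell^{-1}\Z/\Z$ is $O(\log\ell)$. Hence the sum of $|K|$ over $\xi$ is $O(\log\ell)^{2n}$. So is the sum over $\zeta\in(\Z/q\Z)^2$: sum over the base $\ell$ digits of $\zeta_r$, starting with the most significant. Moreover, $K(\zeta,0)=0$ unless $\zeta\in q\Z^2$. By Schur's test and \eqref{eq:flat}, for large $\ell$,
\[
\Sigma:=\sum_{\zeta\in(\Z/q\Z)^2\setminus\{0\}}|\widehat\sigma(\zeta)|^p\leq q^{(C_p+1)/n}\big(q^{2-x/\theta}+q^{1-y/\theta}\big).
\]
When $G\equiv1$ we have $\Sigma=0$.

Fix a smooth probability density $\psi$ supported in $B(0,2)$ with $\widehat\psi=0$ on $\Z^2\setminus\{0\}$, for example a mollification of $\mathbf 1_{[0,1]^2}$. Let $g\geq0$ be the $\Z^2$-periodisation of $\sigma*R^2\psi(R\,\cdot)$. Its Fourier coefficients are $\widehat g(\zeta)=\widehat\sigma(\zeta)\widehat\psi(\zeta/R)$. Split $\Z^2$ into squares of side $q$ centred at the points of $q\Z^2$. The periodicity of $\widehat\sigma$ and the rapid decay of $\widehat\psi$ give
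\[
\mathcal E(g):=\sum_{\zeta\neq0}|\widehat g(\zeta)|^p|\zeta|^{S-2}\lesssim
\begin{cases}
\Sigma+(1+\Sigma)R^Sq^{-2}&\text{if }S<2,\\
q^{S-2}\Sigma&\text{if }S\geq2.
\end{cases}
\]
In the second case we used that $R=q$, so that $\widehat g$ vanishes on $q\Z^2\setminus\{0\}$. By our choice of $x$ and $N$, we can fix $n$ so large that $\mathcal E(g)\to0$ as $\ell\to\infty$ and $N(y+3/n)<u$. We then fix $\kappa\in(0,N/n)$ with
\begin{equation}\label{eq:kappa}
N(y+3/n)+n\kappa<u.
\end{equation}

\smallskip
\textbf{All scales:} Define a norm by $\|f\|^p=\int|\widehat f(\xi)|^p(1+|\xi|)^{S-2}\,d\xi$. For fixed $f\in C_c^\infty(\R^2)$, H\"older's inequality gives
\[
\big|\widehat{fg}(\xi)-\widehat f(\xi)\big|^p
=\Big|\sum_{\zeta\neq0}\widehat g(\zeta)\widehat f(\xi-\zeta)\Big|^p
\leq C_f\sum_{\zeta\neq0}|\widehat g(\zeta)|^p|\widehat f(\xi-\zeta)|.
\]
Integrating this, and also evaluating it at $\xi=0$, we find that $\|fg-f\|^p+|\int(fg-f)|^p\leq C'_f\mathcal E(g)$.

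Start from a smooth probability density $f_0$ supported in $[0,1]^2$. Inductively set $f_j=f_{j-1}g_j$, where $g_j$ is the function $g$ associated with a prime $\ell_j$ so large that
\[
\|f_j-f_{j-1}\|+\Big|\int(f_j-f_{j-1})\Big|\leq4^{-j}.
\]
A subsequence of $(f_j)$ converges weakly to a measure $\mu$ of mass at least $2/3$. Fatou's lemma gives $\|\mu\|<\infty$. Hence $X=\spt\mu$ satisfies $\fs X\geq s$, and $X\subseteq[0,1]^2\cap\spt g_j$ for all $j$.

\smallskip
\textbf{Projections:} Let $q_j,R_j$ correspond to $\ell_j$, and put $H_j=\lfloor R_j^\kappa\rfloor$. If the primes increase fast enough, then
\[
\Lambda=\{\lambda\in[0,1]:\operatorname{dist}(\lambda,H_j^{-1}\Z)\leq1/R_j\text{ for all }j\}
\]
has Hausdorff dimension $\kappa$; see \cite[Example~4.7]{Fal03}. Let $\lambda\in\Lambda$, and let $X_\lambda=\{x_1+\lambda x_2:(x_1,x_2)\in X\}$. This set is similar to the projection of $X$ onto the line of slope $\lambda$.

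Fix a large $j$ and drop it from the notation. Choose an integer $0\leq b\leq H$ with $|\lambda-b/H|\leq1/R$. Then $X_\lambda$ lies within distance $O(1/R)$ of nine translates, by elements of $H^{-1}\Z$, of the set
\begin{equation}\label{eq:digits}
\Big\{H^{-1}\sum_{i=1}^n(Hz_{i1}+bz_{i2})\ell^{-i}:G(z)>0\Big\}.
\end{equation}
The integer vector $(Hz_{i1}+bz_{i2})_i$ has entries in $[0,2H\ell)$. Since $1\leq H<\ell$, \eqref{eq:small} shows that it takes at most $\ell^{ny+3}$ values modulo $\ell$. So \eqref{eq:digits} has at most $(2H)^n\ell^{ny+3}\lesssim R^{N(y+3/n)+n\kappa}$ points. By \eqref{eq:kappa}, $\hd X_\lambda<u$. This proves (i).

\smallskip
For (ii), run the same construction with $G\equiv1$, choosing $N>S/2$ and $\kappa>0$ with $N+\kappa<\min\{1,u/\theta\}$. Again $\mathcal E(g)\to0$, so $\fs X\geq s$. For $\lambda\in\Lambda$, \eqref{eq:digits} shows that $X_\lambda$ lies within $O(1/R)$ of $(Hq)^{-1}\Z$. So there is $c_0>0$ such that every $\rho\in\M(X_\lambda)$ satisfies $|\widehat\rho(t)|\geq1/2$ whenever $|t|\leq c_0R$ and $\operatorname{dist}(t,Hq\Z)\leq c_0$. Therefore
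\[
\int_{c_0R/2}^{c_0R}|\widehat\rho(t)|^p\,t^{a-1}\,dt\gtrsim R^{a-N-\kappa}
\]
along the sequence $R=R_j$. It follows that $\fs X_\lambda\leq\theta(N+\kappa)<u$.
\end{proof}

\section{The sharp threshold}\label{sec:threshold}

Let $T(\theta,s)$ be the supremum of those $u\in[0,1]$ for which $\hd E_u(X)=0$ for every Borel set $X\subseteq\R^2$ with $\fs X\geq s$. The Bourgain--Oberlin theorem and its sharpness say that $T(1,s)=s/2$.

\begin{cor}\label{cor:sharp}
For all $\theta\in(0,1]$ and $s\in(0,2]$,
\[
\min\big\{1,\max\{s-\theta,u_\theta(s)\}\big\}\leq T(\theta,s)\leq\min\{1,v_\theta(s)\}.
\]
The two bounds coincide if $\theta\geq2/3$ or $s\geq\min\{4/3,4\theta,(1+3\theta)/2\}$. In particular, for $\theta\in[2/3,1]$,
\[
T(\theta,s)=
\begin{cases}
\dfrac{1+2\theta}{6\theta}\,s&\text{if }s\leq2\theta,\\[2mm]
\dfrac{1+s}3&\text{if }2\theta\leq s\leq\dfrac{1+3\theta}2,\\[2mm]
\min\{1,s-\theta\}&\text{if }s\geq\dfrac{1+3\theta}2.
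\end{cases}
\]
If $\theta\geq2/3$ and $s<2\theta$, then the range of $u$ in Theorem~\ref{thm:main}(i) is optimal for all $1\leq k<d$.
\end{cor}
\begin{proof}
The lower bound follows from Theorem~\ref{thm:main}(i) and \eqref{eq:all}, and the upper bound from Theorem~\ref{thm:examples}(i). If $\theta\geq2/3$ or $s\geq4/3$, the terms $s/4$ in \eqref{eq:u} and $5s/12$ in \eqref{eq:v} are redundant. If $s\geq4\theta$ or $s\geq(1+3\theta)/2$, then $v_\theta(s)=s-\theta$.

For the last claim, let $u>u_\theta(s)=v_\theta(s)$, and place the set from Theorem~\ref{thm:examples}(i) in $\R^2\times\{0\}\subseteq\R^d$. Since $S=s/\theta<2$, integrating $|\xi|^{S-d}$ over the last $d-2$ variables gives a constant multiple of $|(\xi_1,\xi_2)|^{S-2}$. So $\fs X\geq s$ in $\R^d$ too. Let $e$ be an exceptional planar direction, and let $e^\perp\in\R^2\times\{0\}$ be a unit vector perpendicular to it. Every $V\in G(d,k)$ orthogonal to $e^\perp$ is exceptional, because the restriction of $P_V$ to $\R^2\times\{0\}$ factors through $x\mapsto e\cdot x$. These $V$ form a copy of $G(d-1,k)$. Away from the subspaces orthogonal to $\R^2\times\{0\}$, the copies form a smooth fibre bundle over $G(2,1)$. Hence $\hd E_u(X)>k(d-k-1)$.
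\end{proof}

We have not determined $T(\theta,s)$ in the remaining region, where $\theta<2/3$ and $s$ is small. There Corollary~\ref{cor:sharp} gives $7s/12\leq T(\theta,s)\leq3s/4$. The upper bound shows that the formula valid for $\theta\geq2/3$ fails when $\theta<2/5$ and $s\leq2\theta$.

The lower bound can be raised to $3s/5$ when $\theta\leq1/2$ and $s\leq1$. In the proof of Proposition~\ref{prop:three}, use $(4,a)$-good directions. Replace $w_{e_1}$ by the indicator function of the $1/R$-neighbourhood of $H_{e_1,j}$, which has measure $\lesssim R^{u-1}$. H\"older's inequality with exponents $(2,4,4)$ in \eqref{eq:trilinear} then bounds the number of separated points of $A$ by $O(R^{(5u-a)/2+\gamma})$. So the conclusion holds when $5u<2\hd\mu+a$, and Proposition~\ref{prop:two} allows any $a<\min\{1,\dim_{\mathrm F}^{1/2}\mu\}$.

\begin{ques}
What is $T(\theta,s)$ for $\theta<2/3$ and small $s$? In particular, where in the interval $[3s/5,2s/3]$ does $T(1/2,s)$ lie for $s\leq1$?
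\end{ques}

\begin{ques}
For $u>T(\theta,s)$, what is the supremum of $\hd E_u(X)$ over Borel sets $X\subseteq\R^2$ with $\fs X\geq s$? When $\theta>2/3$ and $s<2\theta$, Theorems~\ref{thm:main} and~\ref{thm:examples} show that it is positive and tends to $0$ as $u$ decreases to $T(\theta,s)$.
\end{ques}

\end{document}
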